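# Cosmological effects around a local mass: exact solutions and error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** How accurate is a static metric for a mass in an expanding universe, and does the exact solution behind it exist? Mizony and Lachièze-Rey proposed such a metric, at first order in $M/r$ and second order in $Hr$, without an existence proof or an error bound. We supply both when the expansion is driven by a scalar field with arbitrary potential. This covers every expansion law with $\rho+p>0$, and needs no slow-roll assumption. For every small mass we construct exact solutions with a regular black hole horizon, and give their metric explicitly up to a remainder $O(MH^3r^2)$. The bound is uniform from the horizon to a fixed fraction of the Hubble radius, and in time. On finite time intervals, in expanding flat or open models, the solutions can be made exactly Friedmann–Lemaître at large distance. The earlier static metric needs a correction at its own order, and a test body feels a constant extra attraction $\frac32(\Omega+q)H^2M$.

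## 1 Introduction

**Motivation**

Mizony and Lachièze-Rey [1] asked for the solution $g$ of the Einstein equations which contains a mass $M$ and reduces to the Friedmann–Lemaître (FL) metric $g_{FL}$ far from it. As an approximation they proposed

$$G=\Big(1-\frac{2M}r+qH^2r^2\Big)dt^2-\Big(1-\frac{2M}r-\Omega H^2r^2\Big)^{-1}dr^2-r^2d\omega^2. \tag{1}$$

This leaves open whether $g$ exists, how large $g-G$ is, and for how long the approximation lasts.

The familiar exact solutions do not settle these questions. The Einstein–Straus model [2] removes the cosmic matter around the mass. McVittie's metric [3] allows any expansion law, but its fluid has no equation of state, and its pressure diverges at $r=2M$ unless $H$ is constant [4]. Regular horizons have been obtained with anisotropic fluids adapted to the metric [5].

For a scalar field, which has its own causal dynamics, the existing results are formal or numerical. Jacobson [6] found the regular profile of a rolling field around a Schwarzschild black hole, and Frolov and Kofman [7] obtained the accretion rate. The closest formulae to ours are those of Babichev, Dokuchaev and Eroshenko [8], who computed the first-order backreaction of a steady massless field. There are also slow-roll expansions around Schwarzschild–de Sitter space [9–11], an expansion near the horizon [12], and simulations [13]. None of these works bounds a remainder. Hintz's rigorous construction of small black holes [14] requires no symmetry, but concerns the vacuum equations on bounded time intervals.

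To our knowledge, the theorems below are the first to construct $g$ with a controlled error for a general scalar field cosmology.

**Small parameters**

The two parameters of [1] are $\epsilon=Hr$ and $M/r$. Our main result makes no expansion in $M/r$. It only requires $MH$ and $\epsilon$ to lie below fixed constants. The difficulty is that the black hole responds on the time scale $M$, so that a standard stability estimate loses a factor $\exp(C/MH)$ over a Hubble time.

**Local developments**

Table 1 places the results among the usual approximations.

| order in $M/r$ | $\epsilon^0$ | $\epsilon^2$ | exact in $\epsilon$ |
|---|---|---|---|
| zero | Minkowski | $G$ with $M=0$ | $g_{FL}$ |
| first | Newton | $G_+$, eq. (14), replacing $G$ | |
| exact | Schwarzschild | eqs. (10), (11) | $g$, Theorems 1 and 2 |

*Table 1. The metrics at the different orders.*

**The geometrical point of view**

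We integrate the equations outwards from the horizon. In this direction the wave equation has a maximum principle. One derivative of the field is an average of the other along ingoing light rays, and the second relaxes towards the first along outgoing rays. Averaging along rays goes back to Christodoulou [15], the relaxation is the red-shift effect exploited by Dafermos and Rodnianski [16], and data on horizons are discussed in [17]. We combine these ideas into a barrier which is uniform in the mass and in time.

**Definitions**

We set the speed of light and Newton's constant to 1. The field $\phi$ and its smooth potential $V$ are scaled so that the Einstein tensor equals $2T_{\mu\nu}$. In ingoing null coordinates, a spherical metric reads

$$g=e^{2\beta}f\,dv^2-2e^\beta dv\,dr-r^2d\omega^2,\qquad f=1-\frac{2m}r. \tag{2}$$

We write $F=e^\beta f$, and $D=\partial_v+\frac12F\partial_r$ for the derivative along outgoing rays. We also put

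$$X=-\phi_r,\qquad Y=2D\phi,\qquad A=e^\beta(1-2r^2V),\qquad B=re^\beta V'.$$

The radial Einstein equations are

$$\beta_r=rX^2,\qquad (rF)_r=A,\qquad\text{hence}\quad m_r=r^2\big(\tfrac12fX^2+V\big). \tag{3}$$

The wave equation takes the two equivalent forms

$$(rY)_r=FX+B,\qquad 2r\,DX+AX=Y-B. \tag{4}$$

## 2 The null expression of the cosmological metric

### 2.1 The models

An FL model with scale factor $a(\tau)$, curvature $k$ and field $\phi_0(\tau)$ obeys $\ddot\phi_0+3H\dot\phi_0+V'=0$ and

$$\Omega H^2=H^2+\frac k{a^2}=\frac\sigma3+\frac{2V}3,\qquad \sigma:=\dot\phi_0^2=\frac k{a^2}-\dot H=(\Omega+q)H^2. \tag{5}$$

Conversely, any $a(\tau)$ with $k/a^2-\dot H>0$ determines $\phi_0$ and $V$ through (5) [18].

Let $I$ be $[t_0,t_1]$ or $[t_0,\infty)$. We assume that the model is defined on $I$ and for one unit of time before it, with

$$|H|,\ |\dot\phi_0|,\ |k|/a^2\le1,\qquad |V|,\ |V'|,\ |V''|\le1,\qquad \int_I\sigma\,d\tau\le1. \tag{6}$$

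The bounds on $V$ are required within distance 1 of the values of $\phi_0$. On a bounded interval, (6) is only a choice of the unit of time, which plays the role of the Hubble time.

The flat $\Lambda$CDM expansion law corresponds to $V=\frac32H_\Lambda^2\big[1+\frac12\sinh^2(\sqrt{3/2}\,\phi)\big]$. In a suitable unit it satisfies (6) for the whole future. From now on, $C$ and the constants in $O(\cdot)$ are absolute, except in Appendix B.

### 2.2 The metric on past light cones

Let $\chi$ be the comoving distance, $r$ the areal radius and $\Gamma=(1-kr^2/a^2)^{1/2}$. Label each ingoing ray by the time $v$ at which it reaches the centre. Then

$$d\tau+a\,d\chi=\frac{a(\tau)}{a(v)}dv,\qquad dr=Hr\,d\tau+\Gamma a\,d\chi .$$

Thus $\tau=T(v,r)$, where $T_r=-1/(\Gamma-Hr)$ and $T(v,0)=v$. Marking the cosmological functions with a bar, we obtain $\bar\phi=\phi_0(\tau)$ and

$$\bar f=1-\Omega H^2r^2,\quad e^{\bar\beta}=\frac{a(\tau)}{a(v)(\Gamma-Hr)},\quad \bar X=\frac{\dot\phi_0(\tau)}{\Gamma-Hr},\quad \bar Y=\frac{a(\tau)}{a(v)}\dot\phi_0(\tau). \tag{7}$$

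By (5) and (6), these functions have bounded derivatives up to second order for $r\le1/4$. With $\psi=\dot\phi_0(v)$ and $\xi=\bar X_r(v,0)$, it follows that

$$\begin{gathered}\bar X=\psi+\xi r+O(r^2),\qquad \bar X_r=\xi+O(r),\\ \bar Y,\ \bar\phi_v=\psi+O(r),\qquad \bar X_v,\ \bar Y_v=\dot\psi+O(r).\end{gathered} \tag{8}$$

By (3), the functions $\bar\beta$, $\bar F-1$, $\bar f-1$ and their $v$-derivatives are $O(r^2)$.

## 3 The local system

### 3.1 The metric

We denote by $b(v)=2M(v)$ the radius of the horizon. The cosmological functions have to be evaluated at a time corrected for the Shapiro delay,

$$w=v-b\log(r/b).$$

From now on barred functions are taken at $(w,r)$, and $\psi,\xi$ at $w$. Unless another time is indicated, $H,\Omega,q,\sigma$ are taken at $\tau=T(w,r)$.

**Theorem 1.** *There is an absolute constant $R>0$ with the following property. For every model satisfying (6) and every $0<M_0\le R/16$, the Einstein–scalar field equations have a smooth solution of the form (2) on the region $v\in I$, $b(v)\le r\le R$, with $M(t_0)=M_0$, such that:*

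*(i) The hypersurface $r=b(v)$ is null. The solution extends smoothly across it, to a region containing trapped spheres. If $I$ is unbounded, every outgoing radial ray with $r>b$ reaches $r=R$.*

*(ii) The mass is nondecreasing, is at most $2M_0$, and satisfies*

$$\dot M=4\sigma(v)M^2+O(M^3),\qquad \frac1{M(v)}=\frac1{M_0}-4\int_{t_0}^v\sigma\,d\tau+O(M_0). \tag{9}$$

*(iii) Throughout the region,*

$$f=1-\frac br-\Omega H^2\Big(r^2-\frac{b^3}r\Big)-\sigma\Big[\frac{br}2-b^2-\frac{b^3}r\Big(\log\frac rb+\frac72\Big)\Big]+O(br^2), \tag{10}$$

$$\beta=\bar\beta+\sigma\Big[2br+b^2\Big(\log\frac rb-\frac52\Big)\Big]+O(br^2), \tag{11}$$

$$\phi=\phi_0(\tau)+O(b),\qquad X=\bar X+\psi\frac br+O(b),\qquad Y=\bar Y+\psi\frac{b^2}{r^2}+O(b). \tag{12}$$

The proof is in Appendix A.

- In ordinary units the remainder in the metric is $O(Mr^2/L^3)$, where $L\sim H^{-1}$ is the unit chosen in (6). It does not grow with the length of $I$.
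- For $\sigma\equiv0$, the explicit terms give exactly the Schwarzschild–de Sitter metric.
- For a steady massless field, the square brackets correspond to the formal corrections of [8]. The leading rate in (9) is that of [7]. The theorem shows that they describe exact solutions, for any potential and over cosmological times.
- The order of the remainder is optimal for the family that we construct. On the cone $v=t_0$, the function $X$ can be changed freely by $\pm b$. By (3), the two choices give values of $\beta$ which differ by about $2\psi br^2$ for $b\ll r\ll|\psi|$.
- In a flat model, (9) says that $1/M-4H$ is constant up to $O(M_0)$. These horizons therefore do not become comoving, as was argued in [19] under an ansatz which excludes radial flux.

### 3.2 The condition at large distance

Theorem 1 describes the solution out to a fixed fraction of the Hubble radius. The next result imposes the limiting condition of [1], and does so exactly.

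**Theorem 2.** *Suppose in addition that $I=[t_0,t_1]$, $k\le0$, $H\ge0$ and $\sigma>0$. Fix $t_0<t_0'<t_1'<t_1$. For $M_0$ small enough, the part $t_0'\le v\le t_1'$ of the solution of Theorem 1 is contained in a smooth globally hyperbolic solution with the following Cauchy surface. It runs from a trapped sphere to infinity, and outside a bounded set it carries the data of a constant-time slice of the given FL model. In particular, $g=g_{FL}$ in the domain of dependence of this exterior part.*

The proof is in Appendix B. The interval may span any number of Hubble times. The admissible size of $M_0$ depends on the interval and on the model.

### 3.3 The static form and the dynamics

For $r\ge4M$ we can use diagonal coordinates, $g=N^2dt^2-dr^2/f-r^2d\omega^2$. Let $\gamma=d^2r/ds^2$ be the acceleration, in proper time, of a free body momentarily at rest. Both $f$ and $\gamma$ are scalars, so they distinguish physical effects from coordinate effects. They also give the rotation curve: the tangential speed for which $dr/ds=d^2r/ds^2=0$ is $(-r\gamma/f)^{1/2}$.

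**Corollary.** *For $4M\le r\le R$,*

$$\gamma=-\frac M{r^2}-qH^2r-\frac32\sigma M-\frac{\sigma H^2r^3}{1-\Omega H^2r^2}+O\Big(Mr+\frac{M^2}r\Big). \tag{13}$$

*On each slice $t=$ const, freeze $M,H,\Omega,q$ at their values at $r=4M$. For a suitable normalization of $t$, the functions $N^2$ and $f$ then agree, up to $O(M^2\log(r/M)+r^4)$, with those of*

$$G_+=\Big(1-\frac{2M}r+qH^2r^2+5\sigma Mr\Big)dt^2-\frac{dr^2}{1-\frac{2M}r-\Omega H^2r^2-\sigma Mr}-r^2d\omega^2. \tag{14}$$

*Proof.* An observer at fixed $r$ measures the density $Q/2+V$ and the radial pressure $Q/2-V$, where

$$Q=\tfrac12\big[(e^{-\beta}Y)^2/f+fX^2\big].$$

The geodesic equation and the Einstein equations in diagonal form give

$$\gamma=-f\frac{N_r}N=-\frac m{r^2}+rV-\frac{rQ}2,\qquad \partial_r\log\frac{N^2}f=\frac{2rQ}f. \tag{15}$$

By (7), $\bar Q=\sigma(1+2H^2r^2/\bar f)$. Using (5), the cosmological value of $\gamma$ is therefore $-qH^2r-\sigma H^2r^3/\bar f$.

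Put $z=b/r\le\frac12$. By Theorem 1, $(\beta,f,X,Y)$ differs from its barred value by $(0,-z,\psi z,0)+O(b+z^2)$. The barred value is $(0,1,\psi,\psi)+O(r)$. At $(0,1,\psi,\psi)$ we have $\partial Q/\partial f=0$ and $\partial Q/\partial X=\psi$. Hence

$$Q=\bar Q+\sigma z+O(b+z^2).$$

Also $V=\bar V+O(b)$, and (10) gives $m=\bar m+M+\frac12\sigma Mr^2+O(M^2r+Mr^3)$. Substitution in (15) proves (13).

Along a slice, $dv=dr/F$. Hence $dw/dr=1+O(z^2+r)$ and $d\tau/dr=O(z^2+r)$. So $\tau$ varies by $O(b+r^2)$, while $b$ varies by $O(b^2r)$. Since $br^2\le b^2+r^4$, freezing the parameters in (10) gives the stated form of $f$.

Finally, $2rQ/f=2\sigma r+4\sigma b+O(b^2/r+br+r^3)$. Integration gives $N^2=f\,(1+\sigma r^2+4\sigma br)$ within the stated error. With $\sigma-\Omega H^2=qH^2$, this is (14). ∎

**Comparison with $G$.** The terms in $\sigma Mr$ are of first order in $M/r$ and of second order in $\epsilon$, which is the order intended for $G$. When $\sigma\sim H^2$, they exceed the remainder for $M\ll r\ll(M/H^2)^{1/3}$. This is the region inside the attraction radius of [1], where bound orbits lie.

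The constant term in $\gamma$ separates the three metrics. It is $+\sigma M$ for $G$, $-\sigma M$ for McVittie's metric, and $-\frac32\sigma M$ here. At this order the local dynamics thus depends on the nature of the cosmic matter, and is not fixed by $H$, $\Omega$ and $q$.

**Observations.** Like the Pioneer anomaly discussed in [1], the new acceleration is constant and points towards the mass. For one solar mass, $H_0=70$ km s$^{-1}$ Mpc$^{-1}$ and $\Omega_0+q_0=0.45$, it is about $5\times10^{-33}$ m s$^{-2}$. This is 23 orders of magnitude below that anomaly.

## 4 Conclusion

We have constructed the solution sought in [1] for scalar field cosmologies. Its metric is known with a uniform error bound from the horizon to a fixed fraction of the Hubble radius. Its static approximation is $G_+$, which differs from $G$ whenever the field rolls.

The results have definite limits. The source is a spherical black hole. The scalar field reproduces the expansion law of $\Lambda$CDM, but not the clustering of dark matter. The solutions are specified by data on the horizon and on one light cone, and we have not shown that general initial data relax to them. Finally, the exact condition at large distance is obtained only on bounded time intervals.

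## 5 Appendix A: proof of Theorem 1

**The equations**

With $g=W\,du\,dv-r^2d\omega^2$, the field equations are

$$\begin{gathered}(rr_u)_v=-\frac W4(1-2r^2V),\qquad (r\phi_u)_v=-r_u\phi_v-\frac W4rV',\\ (\log W)_{uv}=\frac{W+4r_ur_v}{2r^2}-2\phi_u\phi_v,\end{gathered} \tag{16}$$

together with the constraints $E_1=E_2=0$, where

$$E_1=r_{uu}-r_u(\log W)_u+r\phi_u^2,\qquad E_2=r_{vv}-r_v(\log W)_v+r\phi_v^2.$$

The constraints propagate, because (16) implies $(rE_1)_v=(rE_2)_u=0$. Where $r_u<0$ we recover (2)–(4), with $W=-2e^\beta r_u$ and $F=2r_v$.

The system (16) is semilinear in two variables, and we use two standard consequences of Picard iteration [20]. First, smooth data on two intersecting null segments, or on a non-null segment, determine a unique smooth solution near these segments. Second, the solution continues as long as $\log r$, $\phi$, $\log W$ and their first derivatives stay bounded.

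**Data on the horizon**

In this paragraph $\sigma$ is taken at $v$, and $b_0=2M_0$. On $u=0$ we prescribe

$$r=b(v),\qquad\phi=\phi_0(v),\qquad(\log W)_v=\frac{1-2b^2V-2\dot b}{2b},\qquad W(0,t_0)=2.$$

With $\mu=\dot b/b^2$, the constraint $E_2=0$ becomes

$$2b\dot\mu=\mu(1-2b^2V-6b^2\mu)-2\sigma. \tag{17}$$

For bounded $I$, solve backwards from $b(t_1)=b_1\in[b_0,2b_0]$ and $\mu(t_1)=2\sigma(t_1)$. The right side of (17) is nonpositive at $\mu=0$, and positive at $\mu=3$ when $R$ is small. Hence $0\le\mu\le3$. Since $\mu=-d(1/b)/dv$, the function $b$ is positive and nondecreasing on $I$.

The difference $\nu=\mu-2\sigma$ obeys $|2b\dot\nu-\nu|\le C_0b$. As $\dot b\le3b^2$, it cannot leave the range $|\nu|\le2C_0b$ when $v$ decreases. This proves the first part of (9).

Equation (17) can also be written

$$\frac{d}{dv}(2b\mu)=\mu\,\big(1+O(b^2)\big)-2\sigma .$$

Integrating, and using (6), we get

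$$0\le\frac1{b(t_0)}-\frac1{b(v)}=2\int_{t_0}^v\sigma\,d\tau+O(b_0)\le3.$$

Thus $b(t_0)\le b_0$ for $b_1=b_0$, and $b(t_0)\ge b_0$ for $b_1=2b_0$. Some intermediate $b_1$ gives $b(t_0)=b_0$. For unbounded $I$, let $t_1\to\infty$ along a sequence for which $\mu(t_0)$ converges. The limit obeys the same bounds. This proves (ii).

**Data on the initial cone**

Put $c=\dot\psi-\xi$, and define

$$\hat X=\bar X+\psi\frac br,\qquad \hat Y=\bar Y+\psi\frac{b^2}{r^2}+bc,\qquad x=X-\hat X,\qquad y=Y-\hat Y.$$

On $v=t_0$ we take $r=b_0-u$, and any smooth $X$ with $|x|\le b_0$ for $b_0\le r\le R$. We integrate $\phi_r=-X$ and $\beta_r=rX^2$ from the values $\phi_0(t_0)$ and $0$ at $r=b_0$, and we set $W=2e^\beta$. Then $E_1=0$ on the cone.

On $u=0$, the first equation of (16) and our choice of $W$ give $[r(r_u+W/2)]_v=0$. Therefore, on the whole horizon,

$$\phi=\phi_0(v),\qquad\beta=0,\qquad F=2\dot b=O(b^2),\qquad Y=2\dot\phi_0(v). \tag{18}$$

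Since $w=v$ there, (8) gives $y=O(b)$ at $r=b$.

**A priori bounds on the metric**

We shall fix a constant $K\ge1$ below, and then take $R\le1/(2K)$. Until $K$ is fixed, no constant depends on $K$ or $R$. Call a rectangle $u_*\le u\le0$, $t_0\le v\le v_*$ *admissible* if the solution exists on it and satisfies

$$r_u<0,\qquad r\le R,\qquad |x|\le Kb(1+r). \tag{19}$$

On such a rectangle $|x|\le b/r$. Hence $X=\bar X+O(b/r)$ is bounded and $\phi=\phi_0(v)+O(r)$, so the bounds (6) on $V$ apply. By (3) and (18),

$$A=1+O(r^2),\qquad F=1-\frac br+O(r^2),\qquad F\ge0. \tag{20}$$

Put $\ell=1+\log(r/b)$, so that $b\ell\le r$. We have $w_r=-b/r$ and $w_v=1+O(br)$. Below, the subscripts $w$ and $r$ on a barred function denote its partial derivatives. Its derivative at fixed $v$ is $d/dr=\partial_r-(b/r)\partial_w$. Equations (3) and (8) give

$$\frac d{dr}(\phi-\bar\phi)=-x+O(b),\qquad \frac d{dr}(\beta-\bar\beta)=r(X^2-\bar X^2)+O(br),$$

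$$\frac d{dr}\big[r(F-\bar F)\big]=A-\bar A+O(br^2).$$

We integrate these in turn from the values (18), using $Kr\le\frac12$. The result is

$$\phi-\bar\phi=O(b),\qquad \beta-\bar\beta,\ A-\bar A,\ B-\bar B=O(br),\qquad F=\bar F-\frac br+O(br). \tag{21}$$

**The equations for the errors**

Let $\simeq$ denote equality up to $O(br+b^2/r)$. The barred functions satisfy (4). By (8) and (21),

$$F\hat X+B\simeq\bar F\bar X+\bar B-b\xi-\psi\frac{b^2}{r^2},$$

$$\frac d{dr}(r\hat Y)\simeq\bar F\bar X+\bar B-b\dot\psi-\psi\frac{b^2}{r^2}+bc .$$

The two right sides are equal, by the choice of $c$. Next, $2rDw\simeq2r-b$, and therefore

$$2rD\bar X\simeq2r\bar X_w+r\bar F\bar X_r-b\dot\psi-b\xi,$$

$$2rD\Big(\psi\frac br\Big)\simeq2b\dot\psi-F\psi\frac br,\qquad A\hat X\simeq\bar A\bar X+\psi\frac br.$$

Adding these three relations and using (20), we find

$$2rD\hat X+A\hat X\simeq\bar Y-\bar B+bc+\psi\frac{b^2}{r^2}\simeq\hat Y-B .$$

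The terms of order $b$ thus cancel in both equations (4). Subtracting, we obtain

$$(ry)_r=Fx+S_1,\qquad 2r\,Dx+Ax=y+S_2,\qquad |S_i|\le C\Big(br+\frac{b^2}r\Big). \tag{22}$$

**The barrier**

By (19) and (20), $|Fx|\le Kb(1-b/r+r+Cr^2)$. We integrate the first equation of (22) from the horizon, using $\int_b^r(1-b/s)\,ds=r-b\ell$. Together with the bounds on $A$ and $S_2$, this gives

$$\frac{|y|+|S_2|}A\le Kb\Big(1-\frac{b\ell}r+\frac r2+C_1r^2\Big)+C_1\Big(br+\frac{b^2\ell}r\Big), \tag{23}$$

for an absolute constant $C_1\ge1$.

Now fix $K=8C_1$, and then $R\le1/(2K)$ small enough for the preceding steps. The right side of (23) is then at most

$$P=Kb\big(1+\tfrac34r\big).$$

Along an outgoing ray $P$ is nondecreasing, because $\dot b\ge0$ and $F\ge0$. By the second equation of (22), $|x|$ cannot increase along the ray where it exceeds $P$. Initially $|x|\le b_0\le P$. Hence $|x|\le P$ on the rectangle, which improves (19) strictly.

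On the horizon itself, (20), (21) and $y=O(b)$ follow from (18) alone. So $|x|\le P$ holds there without assuming (19), and thin rectangles are admissible.

**Continuation**

On admissible rectangles with a given $v_*$, the functions $X,Y,F,\beta,\phi$ are uniformly bounded, and $b_0\le r\le R$. The first equation of (16) reads

$$(\log|r_u|)_v=\frac{A-F}{2r},$$

so $r_u$ stays away from zero and infinity. This bounds $\log W$ and the first derivatives of $r$ and $\phi$. The third equation of (16) then bounds the first derivatives of $\log W$.

The rectangle can therefore be widened until $r$, which is largest at the corner $(u_*,v_*)$, reaches $R$ there. This does occur, since $r\ge b_0-u$. As $v_*$ is arbitrary, the solution exists on the whole region. The bounds $x,y=O(b)$ and (21) prove (12).

**The metric coefficients**

Put $z=b/r$. By (12) and (21), $X=\bar X+\psi z+O(b)$ and $f=\bar f-z+O(br)$. In terms which contain a factor $z$, we may replace $(\bar f,\bar X)$ by $(1,\dot\phi_0(v))$ at a cost $O(rz)=O(b)$. With $\sigma$ taken at $v$, (3) then gives

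$$\frac d{dr}(\beta-\bar\beta)=\sigma r(2z+z^2)+O(br),$$

$$\frac d{dr}(2m-2\bar m)=\sigma r^2(z-z^2-z^3)+O(br^2).$$

At $r=b$, (9) and (18) give the initial values

$$\beta-\bar\beta=-\tfrac12\sigma b^2+O(b^3),\qquad 2m-2\bar m=b-4\sigma b^3-\Omega H^2b^3+O(b^4).$$

Integration yields (10) and (11). Replacing $v$ by $\tau=v+O(r)$ in the correction terms does not change the order of the remainder.

**The horizon**

Extend $X$ smoothly and boundedly to $b_0/2\le r\le b_0$ on the initial cone. Local existence continues the solution across $u=0$ and near this segment. By (3), $F<0$ at $r=b_0/2$, so this sphere is trapped.

Outside the horizon, (3) gives

$$r(F-2\dot b)=\int_b^r(A-2\dot b)\,ds\ge\frac{r-b}2 .$$

Hence $D(r-b)\ge(r-b)/(4R)$, and outgoing rays reach $r=R$ when $I$ is unbounded. This proves (i). ∎

## 6 Appendix B: proof of Theorem 2

Here the constants may depend on the model and on the intervals. Put $\delta=M_0\log(1/M_0)$.

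**Extension beyond $r=R$**

Relabel the outgoing rays so that $u=v$ on $r=R$, both for our solution and for the FL model. On this line,

$$r_v=-r_u=\frac F2,\qquad W=e^\beta F,\qquad\phi_u=\frac{FX}2,\qquad\phi_v=\frac Y2 .$$

By Theorem 1, and since $w-v=O(\delta)$, these quantities and $\phi$ are within $O(\delta)$ of their FL values.

Consider the triangle $\Delta=\{t_0\le u\le v\le t_1\}$. The FL solution is smooth on it, with $r\ge R$ and $r_v>0$, because $k\le0$ and $H\ge0$. With $\kappa=W/r_v$, the constraint $E_2=0$ reads $(\log\kappa)_v=r\phi_v^2/r_v$.

Together with the first two equations of (16), this is a closed system of transport equations for $(r,\phi,r_u,r_v,\phi_u,\phi_v,\kappa)$. Its right sides are smooth for $r>0$ and $r_v>0$. Each unknown is integrated along a null line from $u=v$. Gronwall's inequality in the variable $v-u$ keeps all of them within $O(\delta)$ of their FL values, as long as the solution exists. The third equation of (16) then bounds the derivatives of $\log W$. For small $M_0$, the solution therefore extends to all of $\Delta$.

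**A Cauchy surface**

Choose a spacelike curve $\Sigma$ which starts at a trapped sphere near the initial cone and crosses the horizon before $v=t_0'$. Let it end with a fixed arc in the square $t_0<u<t_0'$, $t_1'<v<t_1$, along which the FL time has a constant value $\tau_*$. The part $t_0'\le v\le t_1'$ of the region of Theorem 1 lies in the domain of dependence of the portion of $\Sigma$ before this arc.

On the arc, $r$ is a coordinate. Let $U$ and $\Pi$ be the derivatives of $r$ and $\phi$ along the future unit normal. The induced metric is

$$\frac{dr^2}{1+U^2-2m/r}+r^2d\omega^2,$$

and the extrinsic curvature has eigenvalues $U/r$, $U/r$ and $\Theta$. The constraint equations are equivalent to

$$\Theta=U_r+r\Pi\phi_r,\qquad m_r=r^2\Big[\tfrac12\Pi^2+\tfrac12\Big(1+U^2-\frac{2m}r\Big)\phi_r^2+V-U\Pi\phi_r\Big]. \tag{24}$$

So $U,\phi,\Pi$ can be chosen freely. The first equation then defines $\Theta$, and the second is a linear differential equation for $m$.

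**Compensation of the mass**

On the arc, $(U,\phi,\phi_r,\Pi,m)$ is within $O(\delta)$ of the FL value $(Hr,\phi_0,0,\dot\phi_0,\frac12\Omega H^2r^3)$, taken at $\tau_*$. With a fixed cutoff function, we deform $(U,\phi,\Pi)$ to their FL values along the arc. By (24), the remaining mass excess $m_*=m-\frac12\Omega H^2r^3$ at the end of the arc is $O(\delta)$.

Beyond the arc, we keep $U=Hr$ and $\phi=\phi_0(\tau_*)$, and we set

$$\Pi^2=\sigma(\tau_*)-\frac{2m_*\,h(r)}{r^2}.$$

Here $h$ is a fixed smooth function of unit integral, compactly supported beyond the arc, and $\Pi$ has the sign of $\dot\phi_0(\tau_*)$. For small $M_0$, both $\Pi^2$ and $1+U^2-2m/r$ stay positive, so the data are smooth.

By (24), $m=\frac12\Omega H^2r^3$ beyond the support of $h$. There the data are exactly those of the FL slice, and we continue them to infinity. The maximal globally hyperbolic development of these data [21] contains both required regions, by uniqueness. ∎
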